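\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nash equilibria and first-order local mean-field games]{Convergence of Nash equilibria to first-order mean-field games with local couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

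\begin{abstract}
We determine when first-order mean-field games (MFGs) with local couplings are limits of deterministic games with $N$ players. Each player pays a power $\alpha\le2$ of the density of the others, measured with a continuous kernel of range $\epsilon\to0$. We prove that all open-loop Nash equilibria converge to the MFG, in density and in cost, if and only if the kernel is positive definite and $N\epsilon^d\to\infty$. In general, these games are neither monotone nor potential. We show that they become monotone against smooth densities, which is enough for Minty's method. For an averaged coupling, convergence holds for all powers and without positive definiteness. For linear costs and any kernel, we find equilibria that converge to an MFG with a renormalized coupling. When players count their neighbors, this coupling is determined by the optimal density of sphere packings. Finally, we derive stationary MFGs with Dirichlet conditions from a game with free entry.
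\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC}, are meant to describe Nash equilibria of games with many players. In models of crowds and traffic, agents move deterministically and react to the density at their own position. This leads to first-order systems with local couplings, such as the stationary Dirichlet problem of Ferreira, Gomes, and Tada \cite{FGT} (Problem~\ref{SP} below) and its time-dependent counterpart. Here, we ask whether these systems do describe large games. We start with the time-dependent case.

Throughout, $\Tt^d=\Rr^d/\mathbb Z^d$, $\alpha>0$, $g(s)=s^\alpha$, $q=\alpha+1$, and $q'=q/\alpha$.

\begin{problem}\label{TP}
Given $T>0$, a Hamiltonian $H$, $u_T\in C(\Tt^d)$, and a probability density $m_0\in L^q(\Tt^d)$, find $(m,u)$ with $m\ge0$ and
\[
\begin{cases}
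-\partial_tu+H(x,Du)=g(m)&\text{in }(0,T)\times\Tt^d,\\
\partial_tm-\div\big(mD_pH(x,Du)\big)=0&\text{in }(0,T)\times\Tt^d,\\
m(0)=m_0,\quad u(T)=u_T.
\end{cases}
\]
\end{problem}

Let $L(x,v)=\sup_p\{-p\cdot v-H(x,p)\}$. An agent who follows the path $\omega$ pays for congestion and also pays the private cost
\[
A(\omega)=\int_0^TL(\omega,\dot\omega)\dd t+u_T(\omega(T)),
\]
with $A(\omega)=+\infty$ if $\omega$ is not absolutely continuous. Let $\Qq$ be the set of probability measures $Q$ on $C([0,T];\Tt^d)$ with initial law $m_0$, with $\int A\dd Q<\infty$, and whose time marginals have a density $m_Q\in L^q((0,T)\times\Tt^d)$.

\begin{definition}\label{DW}
A weak solution to Problem~\ref{TP} is a measure $Q\in\Qq$ such that
\[
\int A\dd Q+\iint g(m_Q)m_Q\le\int A\dd Q'+\iint g(m_Q)m_{Q'}\qquad\text{for all }Q'\in\Qq .
\]
Its density is $m=m_Q$, and its value, $\mathcal V$, is the left-hand side.
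\end{definition}

Weak solutions are the minimizers of the convex functional $\int A\dd Q+\frac1q\iint m_Q^q$. Hence, they exist, and $m$ and $\mathcal V$ are unique. This is the usual Lagrangian formulation \cite{BCS}. Under the hypotheses of \cite{CG,CGPT}, $m$ is the density of the weak solution $(m,u)$ constructed there, and $\mathcal V=\int u(0)m_0$.

A finite population has no density, so the players measure congestion with a kernel $K_\ep=\ep^{-d}K(\cdot/\ep)$, where $\ep=\ep_N\to0$. We consider the \emph{direct} and the \emph{averaged} couplings, given respectively by
\[
F[\mu]=g(K_\ep*\mu)\qquad\text{and}\qquad F[\mu]=K_\ep*g(K_\ep*\mu).
\]

\begin{problem}\label{NP}
Given $x_1,\dots,x_N\in\Tt^d$, find the equilibria of the game in which player $i$ chooses a path $\omega_i$ with $\omega_i(0)=x_i$ and pays
\[
J_i=A(\omega_i)+\int_0^TF[m^{N,i}_t](\omega_i(t))\dd t,\qquad m^{N,i}_t=\frac1N\sum_{j\ne i}\delta_{\omega_j(t)} .
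\]
\end{problem}

\begin{definition}\label{DE}
A random strategy profile $(\omega_i)_i$ is a $\delta$-equilibrium if there are $\delta_i\ge0$ with $\frac1N\sum_i\delta_i\le\delta$ such that no player $i$ can lower $\Ee J_i$ by more than $\delta_i$ by replacing $\omega_i$ with a fixed strategy.
\end{definition}

This definition includes pure and mixed Nash equilibria, as well as correlated and coarse correlated equilibria. We write $m^N_t=\frac1N\sum_i\delta_{\omega_i(t)}$ for the empirical measure and $\bar J_N=\frac1N\sum_i\Ee J_i$ for the average cost.

Formally, $F[m]\to g(m)$, so one expects Problem~\ref{NP} to converge to Problem~\ref{TP}. This can fail. Take $d=\alpha=1$, $L=|v|^2/2$, $u_T=0$, and the direct coupling with $K=\frac12\mathbf 1_{(-1,1)}$. Place $n$ players at each point of a grid of $\Tt^1$ with spacing $s\ep$, where $1\le s<2$. Each player has $n-1$ neighbors within distance $\ep$ and would have at least as many anywhere else. Thus, staying at rest is a Nash equilibrium. As $n\to\infty$ and $\ep\to0$, the population converges to $m\equiv1$, but each player's cost converges to $sT/2$, whereas $\mathcal V=T$.

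Weak solutions of first-order MFGs with local couplings have been obtained by variational methods in \cite{C15,CG,CGPT} and by monotone operator methods in \cite{FG,FGT,FGU,AG,GU}. The convergence of Nash equilibria is well understood for fixed nonlocal couplings; see \cite{CDLL,Fi,La} and, for deterministic games, Fischer and Silva \cite{FS}. For local couplings, Cardaliaguet \cite{C17} proved convergence in the presence of noise, with a monotone averaged coupling whose range shrinks logarithmically in $N$. The converse construction, of approximate equilibria from a solution of the MFG, is in \cite{C15} and, with noise and the moderate interactions of Oelschl\"ager \cite{Oe}, in \cite{FGL}. Sarrazin \cite{Sa} showed that global minimizers of a particle discretization of the variational problem converge. We are not aware of an earlier convergence theorem for the Nash equilibria of deterministic games with shrinking range.

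Our main result is the following. The assumptions are given in Section~\ref{Ass}. They allow the direct coupling with $\alpha\le2$ and $\widehat K\ge0$, and the averaged coupling with any $\alpha>0$.

\begin{theorem}\label{T1}
Suppose that Assumptions~\ref{AH}--\ref{AF} hold, that $N\ep^d\to\infty$, and that $\delta_N\to0$. Then, every sequence of $\delta_N$-equilibria of Problem~\ref{NP} satisfies
\[
\Ee\|K_\ep*m^N-m\|_{L^1((0,T)\times\Tt^d)}\to0\qquad\text{and}\qquad\bar J_N\to\mathcal V .
\]
Moreover, the measures $Q^N=\Ee\frac1N\sum_i\delta_{\omega_i}$ form a relatively compact sequence, and all its limit points are weak solutions to Problem~\ref{TP}.
\end{theorem}

Neither the scaling nor the positive definiteness can be weakened.

\begin{theorem}\label{T2}
Consider the direct coupling with any $\alpha>0$, $L=|v|^2/2$, and $u_T=0$. Suppose that Assumption~\ref{AK} holds and that $\inf_NN\ep^d>0$. If $\widehat K$ takes a negative value, or if $N\ep^d\not\to\infty$, then, along a subsequence, there are initial positions satisfying Assumption~\ref{AI} and pure Nash equilibria with $\limsup\bar J_N<\mathcal V$.
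\end{theorem}

Assumption~\ref{AI} itself forces $\inf_NN\ep^d>0$. Therefore, for the direct coupling with a continuous kernel and $\alpha\le2$, the conclusion of Theorem~\ref{T1} holds for all data and all equilibria \emph{if and only if} $\widehat K\ge0$ and $N\ep^d\to\infty$.

For $\alpha\ne1$, the direct coupling is not the derivative of a functional, and in general it violates the Lasry--Lions monotonicity condition. Thus, neither $\Gamma$-convergence nor the usual uniqueness computation applies. However, Minty's method, as used in \cite{FG,FGT}, compares an approximate solution only with smooth test functions. Our key estimate, Lemma~\ref{LM}, shows that in such comparisons monotonicity holds up to an error of order $\ep$. We combine it with a device familiar from congestion games \cite{HM,Ro}, which is to sum the Nash inequalities over a fixed family of deviations.

For linear costs, we can also say what happens when $\widehat K$ changes sign. Set
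\begin{equation}\label{kappa}
\kappa=\inf_{R,\sigma}\,(R+2)^dI(\sigma),\qquad I(\sigma)=\iint K(x-y)\dd\sigma(x)\dd\sigma(y),
\end{equation}
where $R>0$ and $\sigma$ is a probability measure on $[-R/2,R/2]^d$.

\begin{theorem}\label{T3}
Consider the direct coupling with $\alpha=1$. Suppose that Assumptions~\ref{AH}--\ref{AI} hold and that $N\ep^d\to\infty$. Then, Problem~\ref{NP} has pure Nash equilibria such that $m^N$ converges weakly to the density, and $\bar J_N$ to the value, of Problem~\ref{TP} with $g(m)$ replaced by $\kappa m$. We have $0<\kappa\le1$ and, for continuous $K$, $\kappa=1$ if and only if $\widehat K\ge0$. If $K=\mathbf 1_{B_1}/|B_1|$, with $B_1$ the open unit ball, then
\[
\kappa=\frac1{2^d\Delta_d},
\]
where $\Delta_d$ is the optimal density of sphere packings in $\Rr^d$.
\end{theorem}

For instance, when pedestrians in the plane pay for the number of their neighbors, these equilibria have the coupling $\frac{\sqrt3}{2\pi}m$ rather than $m$. The example above shows that other equilibria may have other limits. The static mechanism is known in statistical physics: Likos et al.\ \cite{Li} and S\"ut\H{o} \cite{Su} relate clustering to the sign of $\widehat K$, and \cite{Su} relates the indicator kernel to close packing.

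We now turn to the stationary problem of \cite{FGT}, with the potential absorbed into $H$. Below, $\gamma$ is the growth exponent of $H$.

\begin{problem}\label{SP}
Let $\Omega$ be a smooth domain with $\overline\Omega\subset(0,1)^d$, regarded as a subset of $\Tt^d$. Given $h\in C^1(\overline\Omega)$ and a probability density $\phi\in L^q(\Omega)$, find $m\in L^q(\Omega)$, $m\ge0$, and $u\in W^{1,\gamma q'}(\Omega)$ such that
\[
\begin{cases}
\big(u+H(x,Du)\big)_+=g(m)&\text{a.e.\ in }\Omega,\\
m-\div\big(mD_pH(x,Du)\big)=\phi&\text{in the sense of distributions in }\Omega,\\
u=h&\text{on }\partial\Omega.
\end{cases}
\]
\end{problem}

By monotonicity, a solution is also a weak solution in the sense of \cite{FGT}. In the corresponding game, each player sends a steady stream of agents, thinned at unit rate, along a \emph{route}. A route is a locally absolutely continuous path $\omega$ in $\overline\Omega$, defined up to a time $S\in[0,\infty]$, with $\omega(S)\in\partial\Omega$ if $S<\infty$. Its occupation measure and private cost are
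\[
\mu_\omega=\int_0^Se^{-t}\delta_{\omega(t)}\dd t,\qquad A(\omega)=\int_0^Se^{-t}L(\omega,\dot\omega)\dd t+e^{-S}h(\omega(S)),
\]
where the last term is omitted if $S=\infty$.

\begin{problem}\label{RP}
Given $x_1,\dots,x_N\in\Omega$ and $M>N$, find the equilibria of the following game. Each resident, $i\le N$, chooses a route from $x_i$ and has private cost $A_i=A(\omega_i)$. Each outsider, $N<i\le M$, chooses a route from any point of $\partial\Omega$ and has private cost $A_i=A(\omega_i)-h(\omega_i(0))$. Player $i$ pays
\[
J_i=A_i+\int F[m^{N,i}]\dd\mu_{\omega_i},\qquad m^{N,i}=\frac1N\sum_{j\neq i}\mu_{\omega_j}.
\]
\end{problem}

An outsider may stay out at no cost by taking $S=0$. For this game, $m^N=\frac1N\sum_{i\le M}\mu_{\omega_i}$ and $\bar J_N=\frac1N\sum_{i\le M}\Ee J_i$. We also define the value function
\[
u^N(x)=\inf_{\omega(0)=x}\Big\{A(\omega)+\int\Ee F[m^N]\dd\mu_\omega\Big\}.
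\]

\begin{theorem}\label{T4}
Suppose that Assumptions~\ref{AH}--\ref{AF} hold, with $\phi$ in place of $m_0$, and that $N\ep^d\to\infty$, $M/N\to\infty$, and $\delta_N\to0$. Problem~\ref{SP} has a solution, and its density $m$, extended by zero, is unique. Every sequence of $\delta_N$-equilibria of Problem~\ref{RP} satisfies $\Ee\|K_\ep*m^N-m\|_{L^1}\to0$, and $u^N$ is bounded in $W^{1,\gamma q'}(\Omega)$. If $u^N\rightharpoonup u$ along a subsequence, then $(m,u)$ solves Problem~\ref{SP}, and $\bar J_N\to\int_\Omega u\phi$ along that subsequence.
\end{theorem}

It was stressed in \cite{FGT} that MFGs attain Dirichlet data that a Hamilton--Jacobi equation alone may lose. Theorem~\ref{T4} explains this in terms of the game: free exit gives $u\le h$, and free entry gives $u\ge h$.

All our strategies are open-loop. We do not treat feedback strategies or rates of convergence, and we leave open the convergence for the direct coupling with $\alpha>2$.

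After listing the assumptions, we establish the asymptotic monotonicity of the couplings in Section~\ref{Prop} and construct deviations in Section~\ref{Dev}. Sections~\ref{P1}--\ref{P4} contain the proofs of the four theorems.

\section{Assumptions}\label{Ass}

The first assumption concerns the Hamiltonian. It holds, for example, for $H=a(x)|p|^\gamma+b(x)\cdot p+V(x)$ with continuous coefficients and $a>0$.

\begin{hyp}\label{AH}
The function $H$ is continuous on $\Tt^d\times\Rr^d$, convex and differentiable in $p$, and, for some $\gamma>1$ and $C>0$, satisfies $C^{-1}|p|^\gamma-C\le H(x,p)\le C(|p|^\gamma+1)$.
\end{hyp}

Consequently, $|D_pH|\le C(|p|^{\gamma-1}+1)$. Moreover, $L$ is continuous, is convex in $v$, and satisfies the same bounds as $H$ with the exponent $r=\gamma/(\gamma-1)$. In Problem~\ref{TP}, $A$ is therefore lower semicontinuous, with compact sublevel sets, for uniform convergence.

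\begin{hyp}\label{AK}
The kernel $K:\Rr^d\to[0,\infty)$ is even, bounded, and lower semicontinuous. It vanishes outside $B_1$, $K(0)>0$, and $\int K=1$.
\end{hyp}

We fix $\rho\in(0,1/2)$ such that $\inf_{B_{2\rho}}K>0$. We set $\widehat K(\xi)=\int K(x)e^{-2\pi i\xi\cdot x}\dd x$ and, for a measure $\mu$ on $\Tt^d$,
\[
\|\mu\|_\ep=\|K_\ep*\mu\|_{L^q(\Tt^d)} .
\]
The next assumption says that the players are not overcrowded at the start.

\begin{hyp}\label{AI}
The measures $m_0^N=\frac1N\sum_{i\le N}\delta_{x_i}$ converge weakly to $m_0$, and $\sup_N\|m_0^N\|_\ep<\infty$.
\end{hyp}

For independent samples from $m_0\in L^q$, Rosenthal's inequality bounds $\Ee\|m_0^N\|_\ep^q$ whenever $\inf_NN\ep^d>0$. The last assumption is used only in Theorems~\ref{T1} and~\ref{T4}.

\begin{hyp}\label{AF}
The kernel $K$ is continuous, and either $F$ is the averaged coupling, or $F$ is the direct coupling, $\alpha\le2$, and $\widehat K\ge0$.
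\end{hyp}

\begin{remark}
For continuous $K$, both games have $\delta$-equilibria for every $\delta>0$. Indeed, for fixed $N$ and $M$, the coupling is bounded, so only strategies of bounded private cost matter. The corresponding paths (respectively, occupation measures) form a totally bounded set, on which the interaction terms are uniformly continuous. Divide each player's set into finitely many small pieces, choose in each piece a strategy of nearly least private cost, and apply Nash's theorem to the resulting finite game.
\end{remark}

\section{Properties of the couplings}\label{Prop}

From now on, $\ep$ is small, and $C$ denotes constants that do not depend on $N$ or $\ep$. Measures are finite and nonnegative unless stated otherwise, and $|\mu|$ is the mass of $\mu$. H\"older's and Young's inequalities give $|\mu|\le\|\mu\|_\ep$ and $\|F[\mu]\|_{L^{q'}}\le\|\mu\|_\ep^\alpha$.

\begin{lem}\label{LN}
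Under Assumption~\ref{AK}, the following hold for both couplings.
\begin{itemize}
\item[(i)] $\|\mu\|_\ep^q\le C\int F[\mu]\dd\mu$ and $\int F[\mu]\dd\mu'\le C\|\mu\|_\ep^\alpha\|\mu'\|_\ep$.
\item[(ii)] Convolution with a probability measure does not increase $\|\mu\|_\ep$. Moving the mass of $\mu$ by at most $R\ep$, or pushing it forward by an $R$-bi-Lipschitz homeomorphism, multiplies $\|\mu\|_\ep$ by at most $C_R$.
\item[(iii)] If $N\ep^d\to\infty$, there are $\beta_N\to0$ such that $0\le F[\mu+\mu']-F[\mu]\le\beta_N(1+F[\mu])$ whenever $|\mu'|\le1/N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w=K_\ep*\mu$ and $P_R\mu(x)=\ep^{-d}\mu(B(x,R\ep))$. For fixed $R$ and $R'$, the function $P_R\mu$ is bounded by the sum of a fixed number of translates of $P_{R'}\mu$. Since $C^{-1}P_{\rho}\mu\le w\le CP_1\mu$, each norm $\|P_R\mu\|_{L^q}$ is comparable to $\|\mu\|_\ep$. Together with Young's inequality, this gives (ii).

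For the averaged coupling, (i) follows from $\int F[\mu]\dd\mu'=\int w^\alpha\,K_\ep*\mu'$. For the direct one, note that $C^{-1}P_\rho\mu(y)\le w(x)\le CP_2\mu(y)$ if $|x-y|<\rho\ep$. Raising this to the power $\alpha$, averaging in $y$, and integrating against $\mu'$, we get
\[
C^{-1}\int(P_\rho\mu)^\alpha P_\rho\mu'\le\int w^\alpha\dd\mu'\le C\int(P_2\mu)^\alpha P_\rho\mu',
\]
which yields (i). Finally, $K_\ep*\mu'\le C/(N\ep^d)$ in (iii), and $(a+b)^\alpha\le(1+\beta)a^\alpha+C_\beta b^\alpha$ for $a,b\ge0$ and $\beta>0$. It suffices to let $\beta\to0$ slowly.
\end{proof}

The next lemma replaces the monotonicity of $F$. No regularity is required of $\mu$.

\begin{lem}\label{LM}
Suppose that Assumptions~\ref{AK} and~\ref{AF} hold. There is a continuous function $\Dd\ge0$ on $[0,\infty)\times(0,\infty)$, homogeneous of degree $q$, with $\Dd(s,1)>0$ for $s\ne1$ and $\liminf_{s\to\infty}\Dd(s,1)/s>0$, that has the following property. If $\eta>0$ is Lipschitz on $\Tt^d$ and $\ep$ is small, then every measure $\mu$ satisfies
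\begin{equation}\label{mono}
\int\big(F[\mu]-g(\eta)\big)\dd(\mu-\eta)\ge\int\Dd(K_\ep*\mu,\eta)\dd x-C\ep\big(1+\|\mu\|_\ep^q\big).
\end{equation}
The dependence of $C$ and of the admissible $\ep$ on $\eta$ is only through $\min\eta$ and $\|\eta\|_{W^{1,\infty}}$.
\end{lem}

\begin{proof}
Let $w=K_\ep*\mu$.

\emph{The averaged coupling.} We have $K_\ep*\eta=\eta+O(\ep)$ and $\int g(\eta)\dd\mu=\int g(\eta)w+O(\ep)|\mu|$. The left-hand side of \eqref{mono} equals $\int g(w)(w-K_\ep*\eta)-\int g(\eta)\dd(\mu-\eta)$. Hence, \eqref{mono} holds with $\Dd(s,\eta)=(g(s)-g(\eta))(s-\eta)$.

For the direct coupling, the Fourier coefficients $\widehat K(\ep k)$ of $K_\ep$ lie in $[0,1]$, and they are summable because $K_\ep$ is continuous. Thus, for every signed measure $\zeta$,
\begin{equation}\label{pd}
\int K_\ep*\zeta\dd\zeta\ge\int(K_\ep*\zeta)^2\dd x\ge0 .
\end{equation}

\emph{The direct coupling with $1\le\alpha\le2$.} Let $b=\sqrt{g'(\eta)}$, and write $g(w)-g(\eta)=b^2(w-\eta)+B$. Because $g$ is convex and $|s^{\alpha-1}-1|\le|s-1|$ for $s>0$, we have
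\[
0\le B\le\frac{b^2}{2\eta}(w-\eta)^2 .
\]
Using $\mu\ge0$, we deduce that
\begin{equation}\label{m1}
\int B\dd(\mu-\eta)\ge-\frac12\int b^2(w-\eta)^2\dd x .
\end{equation}
Set $\zeta=b(\mu-\eta)$. Since $b$ and $\eta$ are Lipschitz, $|K_\ep*\zeta-b(w-\eta)|\le C\ep(1+w)$. We use this bound on both sides of the first inequality in \eqref{pd} to get
\begin{equation}\label{m2}
\int b^2(w-\eta)\dd(\mu-\eta)\ge\int b^2(w-\eta)^2\dd x-C\ep\Big(1+\int w^2\dd x+\int w\dd\mu\Big).
\end{equation}
Lemma~\ref{LN}(i), applied with exponent $1$, gives $\int w\dd\mu\le C\int w^2$. Also, $\int w^2\le1+\int w^q$ because $q\ge2$. Adding \eqref{m1} and \eqref{m2}, we obtain \eqref{mono} with $\Dd(s,\eta)=\frac12g'(\eta)(s-\eta)^2$.

\emph{The direct coupling with $\alpha<1$.} The function $w$ is continuous and positive on the support of $\mu$, so $\nu=\mu/w$ is a finite measure. Let $b=\eta^{q/2}$ and $f=b/w$. From $2f(x)f(y)\le f(x)^2+f(y)^2$, we get
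\[
\int K_\ep*(b\nu)\dd(b\nu)=\iint K_\ep(x-y)f(x)f(y)\dd\mu\dd\mu\le\int f^2w\dd\mu=\int b^2\dd\nu .
\]
Therefore, \eqref{pd} with $\zeta=b(\nu-{\rm d}x)$ gives
\[
0\le\int b^2\dd\nu-2\int b\,(K_\ep*b)\dd\nu+\int b^2\dd x .
\]
Since $K_\ep*b\ge(1-C\ep)b$, it follows that
\begin{equation}\label{div}
\int\eta^q\dd\nu\le\int\eta^q\dd x+C\ep .
\end{equation}
By convexity, $w^q\ge q\eta^\alpha w-\alpha\eta^q$. Integrating against $\nu$ and using \eqref{div}, we obtain
\begin{equation}\label{m3}
\int g(w)\dd\mu\ge q\int\eta^\alpha\dd\mu-\alpha\int\eta^q\dd x-C\ep .
\end{equation}
Define $\Dd(s,\eta)=(1-\alpha)\eta^q+\alpha\eta^\alpha s-\eta s^\alpha$. It has the stated properties because $g$ is strictly concave and sublinear. Since $\int\eta^\alpha w=\int\eta^\alpha\dd\mu+O(\ep)|\mu|$,
\begin{equation}\label{m4}
\int g(w)\eta\dd x\le(1-\alpha)\int\eta^q\dd x+\alpha\int\eta^\alpha\dd\mu-\int\Dd(w,\eta)\dd x+C\ep|\mu| .
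\end{equation}
Subtracting \eqref{m4} from \eqref{m3} gives \eqref{mono}.
\end{proof}

\begin{remark}
For constant $\eta$, \eqref{div} holds without the error term and reads $\int{\rm d}\mu/(K_\ep*\mu)\le1$. In this form, it is a case of the maximum diversity theorem of Leinster, Meckes, and Roff \cite{LMe,LR}.
\end{remark}

We can now apply Minty's method.

\begin{pro}\label{PM}
Suppose that Assumptions~\ref{AK} and~\ref{AF} hold. Let $(\mu^N_t)_{t\in[0,T]}$ be random measures with $\Ee\int_0^T\|\mu^N_t\|_\ep^q\dd t\le C$, and set
\[
w^N=K_\ep*\mu^N,\qquad c^N=\Ee F[\mu^N],\qquad I_N=\Ee\int_0^T\!\!\int F[\mu_t^N]\dd\mu^N_t\dd t .
\]
Assume that $\Ee w^N\rightharpoonup m$ in $L^q$, $c^N\rightharpoonup c$ in $L^{q'}$, and $\limsup I_N\le\iint cm$. Then, $c=g(m)$, $I_N\to\iint cm$, and $\Ee\|w^N-m\|_{L^1}\to0$.
\end{pro}

\begin{proof}
The measures $\Ee\mu^N$ also converge weakly to $m$. Let $\eta\in C^1([0,T]\times\Tt^d)$ be positive. Integrating \eqref{mono} in time and taking expectations, we get
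\begin{equation}\label{mi}
\Ee\iint\Dd(w^N,\eta)\le I_N-\iint c\eta-\iint g(\eta)(m-\eta)+o(1).
\end{equation}
Because $\Dd\ge0$, letting $\eta\to m$ in $L^q$ gives $\liminf I_N\ge\iint cm$. Hence, $I_N\to\iint cm$, and
\begin{equation}\label{mi2}
0\le\limsup_N\Ee\iint\Dd(w^N,\eta)\le\iint(c-g(\eta))(m-\eta).
\end{equation}
By density, the last integral is nonnegative for all nonnegative $\eta\in L^q$. If we choose $\eta$ with $g(\eta)=\frac12(c+g(m))$, the integrand is negative where $c\ne g(m)$ and zero elsewhere. Thus, $c=g(m)$.

Fix $\beta\in(0,1)$. By the properties of $\Dd$, we have $|s-1|\le\beta+C_\beta\Dd(s,1)$ for $s\geq0$. Hence, $|w^N-\eta|\le\beta\eta+C_\beta\beta^{-\alpha}\Dd(w^N,\eta)$ where $\eta\ge\beta$. Where $\eta<\beta$, we have $|w^N-\eta|\le w^N-\eta+2\beta$. By \eqref{mi2},
\[
\limsup_N\Ee\|w^N-\eta\|_{L^1}\le\beta(\|\eta\|_{L^1}+2T)+\|m-\eta\|_{L^1}+C_\beta\beta^{-\alpha}\iint(g(m)-g(\eta))(m-\eta).
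\]
We conclude by letting $\eta\to m$ in $L^q$ and then $\beta\to0$.
\end{proof}

\section{An auxiliary family of deviations}\label{Dev}

A measure $Q'\in\Qq$ starts from $m_0$, whereas the players start from $m_0^N$. In this section, we connect the two without creating congestion. Let $Z$ be a standard Gaussian vector, and let $\theta_\tau$ be the density of $\tau Z$ on $\Tt^d$. It is smooth and positive.

\begin{lem}\label{LD}
Suppose that Assumptions~\ref{AH}--\ref{AI} hold. Let $Q'\in\Qq$ and $0<\tau<T/2$. There are random paths $\omega^{N,\tau}$, whose law at time $t$ we denote by $\lambda_t$, such that $\lambda_0=m_0^N$ and
\begin{itemize}
\item[(i)] $\limsup_{\tau\to0}\limsup_N\Ee A(\omega^{N,\tau})\le\int A\dd Q'$;
\item[(ii)] $\|\lambda_t\|_\ep\le C$ for $t\le2\tau$ and $N$ large, with $C$ independent of $\tau$;
\item[(iii)] $\omega^{N,\tau}(t)=\omega'(t-2\tau)+\tau Z$ for $t\ge2\tau$, where $\omega'$ has law $Q'$ and is independent of $Z$. In particular, $\lambda_t=\theta_\tau*m_{Q'}(t-2\tau)$ for these $t$.
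\end{itemize}
\end{lem}

\begin{proof}
Since $m_0^N\rightharpoonup m_0$, we can couple $\omega'$ with a vector $\xi_N$ so that $X_N=\omega'(0)+\xi_N$ has law $m_0^N$ and $\Ee|\xi_N|^r\to0$. Take $Z$ independent of both, and set
\[
\omega^{N,\tau}(t)=\begin{cases}
X_N+tZ,&0\le t\le\tau,\\
\omega'(0)+(2-t/\tau)\xi_N+\tau Z,&\tau\le t\le2\tau,\\
\omega'(t-2\tau)+\tau Z,&2\tau\le t\le T.
\end{cases}
\]
The first two pieces contribute at most $C\tau(1+\tau^{-r}\Ee|\xi_N|^r)$ to the expected private cost. The contribution of the third, including the terminal cost, does not depend on $N$. By dominated convergence, it tends to $\int A\dd Q'$ as $\tau\to0$. This proves (i).

For $t\le\tau$, $\lambda_t$ is a convolution of $m_0^N$, so $\|\lambda_t\|_\ep\le\|m_0^N\|_\ep$. For $\tau\le t\le2\tau$, the density of $\lambda_t$ differs from $\theta_\tau*m_0$ by at most $\|D\theta_\tau\|_{L^\infty}\Ee|\xi_N|$. Hence, $\|\lambda_t\|_\ep\le\|m_0\|_{L^q}+1$ for $N$ large, which proves (ii).
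\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{P1}

We first bound the equilibria. Then, we pass to the limit in the Nash inequalities and identify the limit of the coupling with Proposition~\ref{PM}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Define $w^N$, $c^N$, and $I_N$ as in Proposition~\ref{PM}, with $\mu^N=m^N$. By Lemma~\ref{LN}(iii),
\begin{equation}\label{self}
0\le\int A\dd Q^N+I_N-\bar J_N\le\beta_N(T+I_N).
\end{equation}
Because $F[m^{N,i}]\le F[m^N]$, each fixed path $\omega$ from $x_i$ satisfies
\[
\Ee J_i\le A(\omega)+\int_0^Tc^N(t,\omega(t))\dd t+\delta_i .
\]
Let $\omega$ be any random path with initial law $m_0^N$. We integrate this inequality against the law of $\omega$ conditioned on $\omega(0)=x_i$ and average over $i$. This gives
\begin{equation}\label{nash}
\bar J_N\le\Ee\Big[A(\omega)+\int_0^Tc^N(t,\omega(t))\dd t\Big]+\delta_N .
\end{equation}

\emph{Bounds.} Choose constant paths in \eqref{nash}. By Lemma~\ref{LN}(i) and Assumption~\ref{AI}, we get $\bar J_N\le C+CI_N^{1/q'}$. Since $A$ is bounded from below, \eqref{self} and Lemma~\ref{LN}(i) yield
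\begin{equation}\label{bds}
\int A\dd Q^N+I_N+\Ee\int_0^T\|m_t^N\|_\ep^q\dd t\le C .
\end{equation}
Hence, every subsequence has a further one along which $Q^N\rightharpoonup Q$, $\Ee w^N\rightharpoonup m$ in $L^q$, and $c^N\rightharpoonup c$ in $L^{q'}$. Moreover, $Q\in\Qq$, $m_Q=m$, and $\int A\dd Q\le\liminf\int A\dd Q^N$.

\emph{The limit of the Nash inequalities.} Fix $Q'\in\Qq$, and take $\omega=\omega^{N,\tau}$ in \eqref{nash}. By Lemmas~\ref{LN}(i) and~\ref{LD}(ii), H\"older's inequality, and \eqref{bds}, for $N$ large,
\[
\int_0^{2\tau}\!\!\int c^N\dd\lambda_t\dd t\le C\,\Ee\int_0^{2\tau}\|m^N_t\|_\ep^\alpha\dd t\le C\tau^{1/q}.
\]
On $(2\tau,T)$, the density $\lambda$ does not depend on $N$. Extended by zero, it converges to $m_{Q'}$ in $L^q$ as $\tau\to0$. Letting $N\to\infty$ and then $\tau\to0$, and using \eqref{self}, we obtain
\begin{equation}\label{lim}
\limsup_N\Big(\int A\dd Q^N+I_N\Big)\le\int A\dd Q'+\iint c\,m_{Q'} .
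\end{equation}

\emph{Conclusion.} With $Q'=Q$, \eqref{lim} gives $\limsup I_N\le\iint cm$. By Proposition~\ref{PM}, $c=g(m)$, $I_N\to\iint g(m)m$, and $\Ee\|w^N-m\|_{L^1}\to0$. Now, \eqref{lim} with an arbitrary $Q'$ shows that $Q$ is a weak solution. With $Q'=Q$, it shows that $\int A\dd Q^N\to\int A\dd Q$, so $\bar J_N\to\mathcal V$ by \eqref{self}. Since $m$ and $\mathcal V$ are unique, $w^N$ and $\bar J_N$ converge along the whole sequence.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{P2}

The equilibria in this section are ground states of the pair energy. They are equilibria for every $\alpha$, although the game has no potential in general.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $(x_1,\dots,x_N)$ minimize $N^{-2}\sum_{i\ne j}K_\ep(x_i-x_j)$, and let $E_N$ be the minimum. Then, $x_i$ minimizes $w_i=\frac1N\sum_{j\ne i}K_\ep(\cdot-x_j)$. Therefore, staying at rest is a pure Nash equilibrium, and $y_i=w_i(x_i)\le\int w_i<1$. Since the mean of the numbers $y_i$ is $E_N$,
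\begin{equation}\label{gs}
\bar J_N=\frac TN\sum_iy_i^\alpha\le TE_N^{\min\{\alpha,1\}} .
\end{equation}
Moreover, $K_\ep*m_0^N(x_i)\le1+K(0)/(N\ep^d)\le C$, so $\|m_0^N\|_\ep\le C$ by Lemma~\ref{LN}(i). Thus, Assumption~\ref{AI} holds along a subsequence of any given subsequence. Whatever the limit $m_0$ is, Jensen's inequality gives $\mathcal V\ge\iint m^q\ge T$. By \eqref{gs}, it remains to show that $\liminf E_N<1$.

Suppose that $\widehat K(\xi)<0$, and choose $k_N\in\mathbb Z^d$ with $\ep k_N\to\xi$. Independent points with density $1+\cos(2\pi k_N\cdot x)$ have expected energy at most $1+\frac12\widehat K(\ep k_N)$. Hence, $\limsup E_N<1$.

Suppose instead that $N\ep^d$ is bounded along a subsequence. Divide $\Tt^d$ into $n\le C\ep^{-d}$ cubes of diameter less than $2\rho\ep$. Going through these cubes in order, divide $\Tt^d$ into sets $U_1,\dots,U_N$ of measure $1/N$. There are at most $N+n$ nonempty intersections of a set $U_i$ with a cube. By the Cauchy--Schwarz inequality, the squares of their measures add up to at least $1/(N+n)$. Choosing one uniform point in each $U_i$, independently, we get
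\[
E_N\le1-\sum_i\int_{U_i}\!\int_{U_i}K_\ep(x-y)\dd x\dd y\le1-\frac{\ep^{-d}}{C(N+n)}\le1-\frac1{C(N\ep^d+1)},
\]
which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{P3}

Here, $\alpha=1$ and $F[\mu]=K_\ep*\mu$. We first study the constant in \eqref{kappa}.

\begin{lem}\label{LK}
Under Assumption~\ref{AK}, $\kappa$ has the properties stated in Theorem~\ref{T3}.
\end{lem}

\begin{proof}
A cube of side $R$ can be divided into at most $C(R+2)^d$ sets of diameter less than $2\rho$. By the Cauchy--Schwarz inequality, $\kappa>0$. Taking $\sigma$ uniform and letting $R\to\infty$ gives $\kappa\le1$. If $\widehat K(\xi)<0$, densities proportional to $1+\cos(2\pi\xi\cdot x)$ give $\kappa\le1+\frac12\widehat K(\xi)<1$. If $K$ is continuous and $\widehat K\ge0$, we regard $\sigma$ as a measure on the torus of side $R+2$. Keeping only the zero Fourier mode, we get $I(\sigma)\ge(R+2)^{-d}$, so $\kappa=1$.

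Let $K=\mathbf 1_{B_1}/|B_1|$, and let $n(R)$ be the largest number of points of $[-R/2,R/2]^d$ with mutual distances at least $1$. We claim that $\min_\sigma|B_1|I(\sigma)=1/n(R)$; this is a form of the Motzkin--Straus theorem \cite{MS}. The uniform measure on such a set of points attains this value. Conversely, sample $k$ independent points from $\sigma$, and join those at distance less than $1$. This graph has no independent set with more than $n(R)$ vertices. By Tur\'an's theorem, it has at least $\frac k2\big(\frac k{n(R)}-1\big)$ edges. The expected number of edges is $\binom k2|B_1|I(\sigma)$, and the claim follows as $k\to\infty$.

Repeating an optimal configuration with period $R+1$ gives a packing by balls of radius $1/2$. Thus, $n(R)|B_{1/2}|\le\Delta_d(R+1)^d$. Also, $n(R)|B_{1/2}|/R^d\to\Delta_d$ by the definition of $\Delta_d$. Hence, $\kappa=|B_{1/2}|/(|B_1|\Delta_d)$.
\end{proof}

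The game has the potential
\[
\Phi_N=\frac1N\sum_iA(\omega_i)+\frac1{2N^2}\sum_{i\ne j}\int_0^TK_\ep(\omega_i-\omega_j)\dd t,
\]
in the sense that $N\Phi_N-J_i$ does not depend on $\omega_i$. By lower semicontinuity, $\Phi_N$ has a minimizer, which is a pure Nash equilibrium. For $Q\in\Qq$, we set $\Phi(Q)=\int A\dd Q+\frac\kappa2\iint m_Q^2$.

\begin{pro}\label{PU}
Under the hypotheses of Theorem~\ref{T3}, $\limsup_N\min\Phi_N\le\Phi(Q')$ for every $Q'\in\Qq$.
\end{pro}

\begin{proof}
Let $\widetilde\omega$ be a random path with initial law $m_0^N$ and marginals $\widetilde\lambda_t$. Let the players draw their paths independently, player $i$ using the law of $\widetilde\omega$ conditioned on $\widetilde\omega(0)=x_i$. Because $K\ge0$,
\begin{equation}\label{samp}
\min\Phi_N\le\Ee A(\widetilde\omega)+\frac12\int_0^T\!\!\int K_\ep*\widetilde\lambda_t\dd\widetilde\lambda_t\dd t .
\end{equation}
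We construct $\widetilde\omega$ from the path $\omega=\omega^{N,\tau}$ of Lemma~\ref{LD}, which we change only on $[2\tau,T]$. By Lemmas~\ref{LN}(i) and~\ref{LD}(ii), the interval $[0,2\tau]$ contributes at most $C\tau$ to the last term in \eqref{samp}.

\emph{Reduction to a Lipschitz flow.} For $t>2\tau$, let
\[
b_t(x)=\frac{\Ee\big[\dot\omega'(t-2\tau)\,\theta_\tau(x-\omega'(t-2\tau))\big]}{\lambda_t(x)},
\]
which is the conditional mean of $\dot\omega(t)$ given $\omega(t)=x$. Since $\theta_\tau$ is smooth and positive, $t\mapsto\|b_t\|_{C^1}$ belongs to $L^r$. Moreover, $\partial_t\lambda+\div(\lambda b)=0$, so the flow of $b$ transports $\lambda_{2\tau}$ to $\lambda_t$. After time $2\tau$, we replace $\omega$ with the integral curve of $b$ that starts from $\omega(2\tau)$. The marginals are unchanged and, by Jensen's inequality, $\Ee A(\omega)$ does not increase.

\emph{Formation of clusters.} Fix $R$ and $\sigma$ as in \eqref{kappa}, and a small $\delta>0$. Choose $2\tau=t_0<\dots<t_n=T$ such that $\int_{t_k}^{t_{k+1}}\|Db_t\|_{L^\infty}\dd t\le\delta$. For $t\in[t_k,t_{k+1}]$, the flow $X^k_t$ of $b$ from time $t_k$ distorts $\ell^\infty$ distances and volumes by a factor of at most $e^{C\delta}$, with $C=C(d)$. Let $\chi:[2\tau,T]\to[0,1]$ be Lipschitz, vanish at each $t_k$, and equal $1$ outside a set of measure $\delta$.

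Divide $\Tt^d$ into congruent cubes $U$ of side $\ell\ge(R+2)\ep$, with $\ell/\ep\to R+2$. Let $z_k$ be the center of the cube that contains $\omega(t_k)$, and let $Y$ have law $\sigma$ and be independent of $\omega$. For $t\in[t_k,t_{k+1}]$, define
\[
\widetilde\omega(t)=\omega(t)+\chi(t)\big(X_t^k(z_k)+\ep Y-\omega(t)\big).
\]
The vector in parentheses has size at most $C_R\ep$, and its derivative has size at most $C_R\ep\|Db_t\|_{L^\infty}$. Thus, $\|\widetilde\omega-\omega\|_{W^{1,r}}\le C_{R,\tau,\delta}\,\ep$. The integral curves of $b$ form a compact subset of $W^{1,r}$, and the action is continuous on $W^{1,r}$. Therefore, $\Ee A(\widetilde\omega)-\Ee A(\omega)\to0$.

If $\chi(t)=1$, then $\widetilde\lambda_t$ is a sum of rescaled copies of $\sigma$, one for each cube $U$, with masses $\lambda_{t_k}(U)$. For $\delta$ small, their centers are at $\ell^\infty$ distance at least $e^{-C\delta}\ell\ge(R+1)\ep$ from each other. Hence, different copies do not interact, and
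\[
\int K_\ep*\widetilde\lambda_t\dd\widetilde\lambda_t=\ep^{-d}I(\sigma)\sum_U\lambda_{t_k}(U)^2\le\Big(\frac\ell\ep\Big)^dI(\sigma)\|\lambda_{t_k}\|_{L^2}^2\le e^{C\delta}\Big(\frac\ell\ep\Big)^dI(\sigma)\|\lambda_t\|_{L^2}^2 .
\]
If $\chi(t)<1$, the left-hand side is at most $C_R\|\lambda_t\|_{L^2}^2\le C_{R,\tau}$, by Lemma~\ref{LN}(i)--(ii). We insert these bounds in \eqref{samp} and let $N\to\infty$, $\delta\to0$, and $\tau\to0$, in this order. The result is
\[
\limsup_N\min\Phi_N\le\int A\dd Q'+\frac12(R+2)^dI(\sigma)\iint m_{Q'}^2 .
\]
It remains to take the infimum over $R$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Consider minimizers of $\Phi_N$, and let $I_N=\int_0^T\int K_\ep*m_t^N\dd m_t^N\dd t$. The diagonal terms in $I_N$ add up to $TK(0)/(N\ep^d)\to0$. Thus,
\[
\min\Phi_N=\int A\dd Q^N+\tfrac12I_N+o(1),\qquad\bar J_N=\int A\dd Q^N+I_N+o(1).
\]
By Proposition~\ref{PU} and Lemma~\ref{LN}(i), \eqref{bds} holds. Along a subsequence, $Q^N\rightharpoonup Q\in\Qq$, and $\int A\dd Q\le\liminf\int A\dd Q^N$.

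Fix $R>0$, and divide $\Tt^d$ into congruent cubes $U$ of side $\ell\le R\ep$, with $\ell/\ep\to R$. Let $\Pi m^N_t$ equal $\ell^{-d}m_t^N(U)$ on $U$. Discarding the interactions between different cubes and using \eqref{kappa} in each cube, we get
\[
I_N\ge\frac{\kappa}{(R+2)^d\ep^d}\int_0^T\sum_Um_t^N(U)^2\dd t=\kappa\Big(\frac{\ell}{(R+2)\ep}\Big)^d\iint(\Pi m^N)^2 .
\]
Since $\Pi m^N\rightharpoonup m_Q$, letting $N\to\infty$ and then $R\to\infty$ gives $\liminf I_N\ge\kappa\iint m_Q^2$.

By Proposition~\ref{PU}, $Q$ minimizes $\Phi$, and both $\int A\dd Q^N\to\int A\dd Q$ and $I_N\to\kappa\iint m_Q^2$. Minimizers of $\Phi$ are the weak solutions for the coupling $\kappa m$, and their density and value are unique. Hence, $m^N$ and $\bar J_N$ converge along the whole sequence. Lemma~\ref{LK} gives the remaining assertions.
\end{proof}

\begin{remark}
The renormalization affects the density and not only the cost. Let $m_0$ be smooth, positive, and nonconstant, and take $L=|v|^2/2-m_0(x)$ and $u_T=0$. For $\kappa=1$, the solution is at rest and $m\equiv m_0$. For $\kappa<1$, a solution with $m\equiv m_0$ would also have to be at rest. However, the paths $x+stDm_0(x)$ have a lower cost for small $s>0$. Thus, $m\not\equiv m_0$.
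\end{remark}

\section{Proof of Theorem~\ref{T4}}\label{P4}

We use the value functions $u^N$ to verify the hypothesis of Proposition~\ref{PM}, which we apply to time-independent measures with $T=1$.

\begin{proof}[Proof of Theorem~\ref{T4}]
Set $\phi^N=\frac1N\sum_{i\le N}\delta_{x_i}$, $c^N=\Ee F[m^N]$, $I_N=\Ee\int F[m^N]\dd m^N$, and $\mathcal A_N=\frac1N\sum_{i\le M}\Ee A_i$.

\emph{Basic inequalities.} Since $|\mu_\omega|\le1$, Lemma~\ref{LN}(iii) gives
\begin{equation}\label{s1}
0\le\mathcal A_N+I_N-\bar J_N\le\beta_N\big(\Ee|m^N|+I_N\big).
\end{equation}
Because $F[m^{N,i}]\le F[m^N]$, the equilibrium conditions yield
\begin{equation}\label{s2}
\bar J_N\le\int u^N\dd\phi^N+\frac{M-N}N\min_{\partial\Omega}(u^N-h)+\delta_N .
\end{equation}
Let $v\in h+C_c^\infty(\Omega)$. Integrating the derivative of $e^{-t}v(\omega(t))$ along a route and using the definition of $L$, we get $A(\omega)\ge v(\omega(0))-\int(v+H(x,Dv))\dd\mu_\omega$. As $v=h$ on $\partial\Omega$, summing over all the players gives
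\begin{equation}\label{s3}
\mathcal A_N\ge\int v\dd\phi^N-\Ee\int\big(v+H(x,Dv)\big)\dd m^N .
\end{equation}

The function $c^N$ is continuous and nonnegative. Staying at rest forever, or leaving at once, shows that $u^N\le C+c^N$ in $\overline\Omega$ and $u^N\le h$ on $\partial\Omega$. Also, $u^N\ge-C$. By the dynamic programming principle,
\begin{equation}\label{dpp}
u^N(\omega(0))\le\int_0^\tau e^{-t}\big(L(\omega,\dot\omega)+c^N(\omega)\big)\dd t+e^{-\tau}u^N(\omega(\tau))
\end{equation}
for all paths in $\overline\Omega$. Hence, $u^N$ is Lipschitz, and
\begin{equation}\label{sub}
u^N+H(x,Du^N)\le c^N\qquad\text{a.e.\ in }\Omega .
\end{equation}

\emph{Bounds.} By Lemma~\ref{LN}(i), $\Ee|m^N|\le CI_N^{1/q}$ and $\int u^N\dd\phi^N\le C+CI_N^{1/q'}$. The minimum in \eqref{s2} is nonpositive. Therefore, \eqref{s1}--\eqref{s3}, with $v=h$, give $I_N\le C$ and $\bar J_N\ge-C$. Returning to \eqref{s2}, we find that
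\[
-\frac{CN}{M-N}\le u^N-h\le0\qquad\text{on }\partial\Omega .
\]
The sequence $c^N$ is bounded in $L^{q'}$. By \eqref{sub}, Assumption~\ref{AH}, and Poincar\'e's inequality, $u^N$ is bounded in $W^{1,\gamma q'}(\Omega)$. Along a subsequence, $u^N\rightharpoonup u$, $c^N\rightharpoonup c$ in $L^{q'}$, and $\Ee K_\ep*m^N\rightharpoonup m$ in $L^q$. Then, $m=0$ outside $\Omega$, $u=h$ on $\partial\Omega$, and, by convexity,
\begin{equation}\label{subl}
u+H(x,Du)\le c\qquad\text{a.e.\ in }\Omega .
\end{equation}

\emph{The source term.} We claim that
\begin{equation}\label{src}
\limsup_N\int u^N\dd\phi^N\le\int_\Omega u\phi .
\end{equation}
Let $b$ be a smooth vector field equal to twice the inward unit normal on $\partial\Omega$, and let $W$ be a random vector with a smooth density supported in $B_1$. For small $\tau$, the paths $x+t(b(x)+W)$, with $x\in\Omega$ and $0\le t\le\tau$, stay in $\Omega$. Let $\phi_t^N$ and $\phi_t$ be their laws at time $t$ when $x$ is independent of $W$ and has law $\phi^N$ and $\phi$, respectively. By Lemma~\ref{LN}(ii), $\|\phi_t^N\|_\ep\le C$. Thus, \eqref{dpp} and Lemma~\ref{LN}(i) give
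\[
\int u^N\dd\phi^N\le C\tau+e^{-\tau}\int_\Omega u^N\phi_\tau^N\dd x .
\]
As $N\to\infty$, the densities $\phi^N_\tau$ converge uniformly to $\phi_\tau$. As $\tau\to0$, $\phi_\tau\to\phi$ in $L^q$. This proves \eqref{src}.

\emph{Identification of the limit.} For $v\in h+W_0^{1,\gamma q'}(\Omega)$, define
\[
\Psi(v)=\int_\Omega\big[(v+H(x,Dv))m-\phi v\big]\dd x .
\]
This functional is continuous. By \eqref{s3} and density, $\liminf\mathcal A_N\ge-\Psi(v)$ for all such $v$. Combining this with \eqref{s1}, \eqref{s2}, and \eqref{src}, we obtain
\begin{equation}\label{fin}
\limsup_NI_N\le\int_\Omega u\phi+\Psi(v).
\end{equation}
For $v=u$, the right-hand side equals $\int(u+H(x,Du))m$, which is at most $\int cm$ by \eqref{subl}. Proposition~\ref{PM} now gives $c=g(m)$, $I_N\to\int cm$, and $\Ee\|K_\ep*m^N-m\|_{L^1}\to0$. Consequently, equality holds in \eqref{subl} where $m>0$, which proves the first equation in Problem~\ref{SP}. Moreover, \eqref{fin} becomes $\Psi(u)\le\Psi(v)$. The Euler--Lagrange equation of $\Psi$ is the second equation. Finally,
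\[
\liminf_N\bar J_N\ge-\Psi(u)+\int cm=\int_\Omega u\phi\ge\limsup_N\bar J_N .
\]

\emph{Existence and uniqueness.} Since $\delta_N$-equilibria exist for $\delta_N>0$, the preceding argument produces a solution. Given two solutions, we test the difference of their transport equations with $u_1-u_2$. Writing $H_i=H(x,Du_i)$ and using the convexity of $H$ and then the first equation, we get
\[
0\ge\int_\Omega(m_1-m_2)(u_1+H_1-u_2-H_2)\ge\int_\Omega(m_1-m_2)\big(g(m_1)-g(m_2)\big).
\]
Hence, $m_1=m_2$, and the densities converge along the whole sequence.
\end{proof}

\begin{remark}
Without outsiders, that is, for $M=N$, inequality \eqref{s3} holds for all $v\in C^1(\overline\Omega)$ with $v\le h$ on $\partial\Omega$. The same proof then shows that the limit satisfies the first equation in Problem~\ref{SP}, that $u\le h$ on $\partial\Omega$, and that $u$ minimizes $\Psi$ under this constraint. This is the weak form of the exit condition: agents only flow outward, and they do so only where $u=h$. Boundary conditions of this type are studied in \cite{AG}.
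\end{remark}

\end{document}
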